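\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\MM}{\mathfrak M}
\newcommand{\tM}{\widetilde{\mathfrak M}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Mon}{Mon}

\title[Monodromy of double covers along a pencil]
{Geometric monodromy of double covers of $\mathbb P^n$ along a pencil of hyperplanes}
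\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xia and Xu determined the geometric mod-$\ell$ and $\ell$-adic monodromy of
double covers of $\PP^n$ branched along $m$ hyperplanes in general position.
We give a short proof of both results, for all even $m\ge n+3$, all odd primes
$\ell$, and all characteristics other than $2$ and $\ell$. We move one
hyperplane in a pencil, write down a basis of vanishing cycles, and compute
the group that their Picard--Lefschetz transformations generate. The argument
uses neither the classification of reflection groups nor the hyperelliptic
case. It also shows that the pencil alone carries the whole monodromy group.
\end{abstract}
\maketitle

\section{Introduction}

Many equidistribution results over finite fields begin with the computation of
a mod-$\ell$ monodromy group. The model is Yu's theorem that hyperelliptic
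curves have full symplectic monodromy modulo every odd prime; see
\cite{AP,Hall}. Xia and Xu \cite{XX} extended it to double covers of $\PP^n$
branched along hyperplanes, a family whose monodromy over $\CC$ was previously
known up to Zariski closure \cite{Xu}. We give a direct proof of their theorem.

\smallskip
\noindent\textbf{Conventions.}
We fix $n\ge1$, an even integer $m\ge n+3$, an odd prime $\ell$, and an
algebraically closed field $\KK$ of characteristic different from $2$ and
$\ell$. We put $N=m-2$. The coefficient ring $\Lambda$ is either $\Fl$ or
$\Zl$. Tate twists are trivialized by a basis of $\Lambda(1)$; for even $n$,
another basis multiplies the pairing below by a square unit.

\smallskip
Let $\MM$ be the normalized space of ordered arrangements of $m$ hyperplanes in
general position in $\PP^n$ (Section~\ref{sec:covers}). Let $X$ be the double
cover attached to a geometric point of $\MM_\KK$, let $\iota$ be its
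involution, and put
\[
V=H^n(X,\Lambda)^{\iota=-1}.
\]
We shall see that $V$ is free of rank $\binom Nn$, and that the cup product on
a smooth Kummer cover of $X$ restricts to a perfect pairing $Q$ on $V$. For
even $n$, let $\theta\colon\Or(V,Q)\to\{\pm1\}$ be the spinor norm of the
reduction modulo $\ell$, normalized so that the reflection in $v$ goes to the
square class of $Q(v,v)/2$. Define
\[
\cG(V)=
\begin{cases}
\Sp(V,Q), & n\text{ odd},\\
\ker(\theta\cdot\det), & n\equiv2\text{ and }\ell\equiv3\pmod4,\\
\ker\theta, & n\text{ even, in all other cases}.
\end{cases}
\]

\begin{theorem}[Xia--Xu]\label{thm:main}
The image of $\pi_1(\MM_\KK)$ in $\operatorname{Aut}(V,Q)$ is $\cG(V)$.
\end{theorem}

For $\Lambda=\Fl$ this is \cite[Thm.~1.1]{XX}, and for $\Lambda=\Zl$ it is
\cite[Thm.~1.2]{XX}. We prove the two together, and obtain the lower bound
from a one-parameter family.

\begin{theorem}\label{thm:pencil}
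Let $h_1,\dots,h_N$ be affine-linear functions on $\mathbb A^n_\KK$ defining
hyperplanes which, together with the hyperplane at infinity, are in general
position. Let $\varphi$ be an affine-linear function taking distinct values at
the $\binom Nn$ vertices of this affine arrangement. Then the family of double
covers
\[
y^2=(t-\varphi)\,h_1\cdots h_N,
\]
with $t$ in the complement of these values, has geometric monodromy group
$\cG(V)$.
\end{theorem}

For $n=1$ and $\Lambda=\Fl$ this is Yu's theorem in the form
\cite[Thm.~4.1]{Hall}, which we therefore reprove along the way.

The proof in \cite{XX} first establishes irreducibility, by means of Yu's
theorem and a mod-$\ell$ comparison with symmetric powers of hyperelliptic
curves. It then applies Hall's criterion \cite{Hall}, which rests on the
classification of finite linear groups generated by pseudoreflections. The
orthogonal case with $\ell=3$ needs a separate appeal to the classification,
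and the integral statement needs a lifting theorem of Vasiu.

Two computations replace all of this. The first is geometric. If the $h_j$ and
$\varphi$ are real and $t$ is not, each vertex spans a simplex with the moving
hyperplane, and this simplex avoids the remaining hyperplanes. The simplices
give a basis of vanishing cycles. Those of two vertices on a common line of
the arrangement meet in exactly one point, where their intersection number can
be read off. The second computation is a few steps of linear algebra with
Eichler transformations, showing that these intersection numbers force the
group to be $\cG(V)$.

The Kummer cover and the Picard--Lefschetz formula on it are used as in
\cite{Xu,XX}. Simplices as vanishing cycles, and their intersection numbers,
are familiar from hypergeometric integrals \cite{MSTY,KY}; the basis of cones
attached to the vertices and a generic linear function appears in \cite{GS}.
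The use of Eichler transformations follows the work of Janssen, Ebeling and
Beauville on vanishing lattices \cite{Janssen,Ebeling,Beauville}. We use no
theorem from these papers. Besides the basic formalism of \'etale cohomology,
the inputs are classical Picard--Lefschetz theory, generation of symplectic
and orthogonal groups by transvections and reflections, and Abhyankar's lemma.

Section~\ref{sec:covers} sets up the covers and pencils.
Sections~\ref{sec:PL} and~\ref{sec:groups} contain the two computations, and
Section~\ref{sec:main} deduces the theorems.

\section{The covers}\label{sec:covers}

\subsection{Double cover and Kummer cover}
Let $\tM$ be the open subscheme of $\mathbb A^{(n+1)m}$ over
$\mathbb Z[1/2\ell]$ parametrizing tuples $(h_1,\dots,h_m)$ of linear forms in
$x_0,\dots,x_n$, any $n+1$ of which are independent. Write $H_j=\{h_j=0\}$.
The double cover is $X\colon y^2=h_1\cdots h_m$ in $\PP(m/2,1,\dots,1)$. The
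subscheme $\MM\subset\tM$ is defined by requiring that $h_j=x_{j-1}$ for
$j\le n+1$, that $h_{n+2}=x_0+\dots+x_n$, and that $x_0$ have coefficient $1$
in each remaining form.

Embed $\PP^n$ in $\PP^{m-1}$ by $(h_1,\dots,h_m)$. The \emph{Kummer cover}
$Y$ is its inverse image under $[y_j]\mapsto[y_j^2]$. The group
$\Sigma=\{\pm1\}^m/\{\pm1\}$ acts on $Y$ by sign changes. As $m$ is even, the
product of the signs is a character $\chi$ of $\Sigma$. A superscript $\chi$
denotes the $\chi$-eigenspace, an exact functor on $\Lambda[\Sigma]$-modules.

\begin{lemma}\label{lem:kummer}
The Kummer covers form a smooth proper family over $\tM$, and
$X=Y/\ker\chi$. Hence the groups $V=H^n(Y,\Lambda)^\chi$ form a lisse sheaf
on $\tM$.
\end{lemma}

\begin{proof}
Over the chart $h_k=1$ we may put $y_k=1$, and $Y$ is given by $y_j^2=h_j$ for
$j\ne k$. The $h_j$ vanishing at a given point are part of a coordinate
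system, and extracting square roots of the others is \'etale. So $Y$ is
smooth. Its coordinate ring is free over that of the chart on the squarefree
monomials in the $y_j$, $j\neq k$. The only such monomials fixed by $\ker\chi$
are $1$ and $y=\prod y_j$, which gives $X=Y/\ker\chi$. Since $|\Sigma|$ is
invertible in $\Lambda$, pullback identifies $V$ with $H^n(Y,\Lambda)^\chi$.
Now apply smooth and proper base change.
\end{proof}

The form $Q$ is the restriction of the cup product of $Y$. Eigenspaces for
distinct characters of $\Sigma$ are orthogonal, so $Q$ is perfect when
$\Lambda=\Fl$. For a connected scheme $S$ over $\tM$, we write $\Mon(S)$ for
the image of $\pi_1(S)$ acting on $V$.

\subsection{Pencils}\label{subsec:pencils}
Fix $h_1,\dots,h_{m-1}$ in general position and work in the affine chart
$h_{m-1}=1$. Each $n$-element subset $J\subset\{1,\dots,N\}$ gives a
\emph{vertex} $p=\bigcap_{j\in J}H_j$, and we write $J=J_p$. Two vertices are
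\emph{adjacent} if their index sets have $n-1$ common elements. Any two
vertices are joined by a chain of adjacent ones.

A \emph{pencil} is the family of arrangements with $h_m=t\,h_{m-1}-\varphi$,
where the linear form $\varphi$ takes distinct values at the vertices. The
$h_j$ with $j\in J_p$ are affine coordinates centered at $p$, so
\begin{equation}\label{eq:phi}
\varphi=\varphi(p)+\sum_{j\in J_p}c_{pj}h_j
\end{equation}
on the chart. Each $c_{pj}$ is nonzero, because each coordinate axis contains
a second vertex ($N\ge n+1$). It follows that the determinant of the forms
indexed by $J_p\cup\{m\}$ is a nonzero multiple of $t-\varphi(p)$, while the
determinant of any other $n+1$ of the forms is a nonzero constant. Thus the
pencil is a curve
\[
U=\mathbb A^1\setminus\{\varphi(p)\mid p\text{ a vertex}\}\subset\tM .
\]
For $t=\varphi(p)$, the proof of Lemma~\ref{lem:kummer} still shows that the
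Kummer cover is smooth away from the points above $p$. Since $Y$ and $\chi$ do
not depend on the order of the forms, we allow any two indices to play the
roles of $m-1$ and $m$.

\begin{lemma}\label{lem:pencil-in-M}
The space $\MM_\KK$ contains a pencil.
\end{lemma}

\begin{proof}
Take the first $m-1$ forms of a point of $\MM(\KK)$, work in the chart
$h_{n+1}=x_n=1$, and put $h_m=x_0+a_1x_1+\dots+a_{n-1}x_{n-1}+tx_n$. For
general $a_i$, the function $x_0+a_1x_1+\dots+a_{n-1}x_{n-1}$ separates the
finitely many vertices.
\end{proof}

\section{A Picard--Lefschetz basis}\label{sec:PL}

In this section we work over $\CC$ with singular homology and coefficients in
$\Lambda$. Poincar\'e duality identifies $V$ with $H_n(Y)^\chi$ and $Q$ with
the intersection form.

We recall the classical theory \cite[\S\S5--6]{Lamotke}. Let
$g\colon Z\to\CC$ be a proper holomorphic function on a $k$-dimensional
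complex manifold, with finitely many critical points, all nondegenerate. Join
a regular value $b$ to the critical values by segments meeting only at $b$.
Near a critical point with value $e$, write $g=e+(b-e)\sum z_i^2$. The real
locus $z\in\RR^k$ extends over the segment to a $k$-disc, the \emph{thimble},
whose boundary is the \emph{vanishing sphere}.
\begin{itemize}
\item[(L1)] The group $H_k(Z,g^{-1}(b))$ is free on the thimbles.
\item[(L2)] If $k=n+1$, the loop that follows a segment and encircles its end
acts on $H_n(g^{-1}(b))$ by $z\mapsto z\pm\sum_iQ(z,s_i)s_i$, where the $s_i$
are the vanishing spheres of that segment. For even $n$, one has
$Q(s_i,s_i)=2(-1)^{n/2}$ and the sign is $-(-1)^{n/2}$.
\end{itemize}
These facts are often stated with one critical point in each singular fiber.
Their proofs localize at the critical points and allow several.

\subsection{Vanishing cycles}
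Take a pencil with $h_1,\dots,h_{m-1},\varphi$ real, and a base point $t$ with
$\operatorname{Im}t>0$. Put
\[
\lambda_p=t-\varphi(p),\qquad r=2^{N-n},\qquad
(x,z)=\frac{(-1)^{n(n-1)/2}}{2r}\,Q(x,z).
\]
The $\lambda_p$ have distinct arguments in $(0,\pi)$. Write $w=y_m/y_{m-1}$.
The open set $Y^\circ=\{y_{m-1}\ne0\}$ of $Y$ is given by $y_j^2=h_j$ for
$j\le N$ and $w^2=t-\varphi$. By \eqref{eq:phi}, the last equation reads
\begin{equation}\label{eq:quadric}
w^2+\sum_{j\in J_p}c_{pj}y_j^2=\lambda_p .
\end{equation}
The $n+1$ functions $(t-\varphi)/\lambda_p$ and $c_{pj}h_j/\lambda_p$,
$j\in J_p$, have sum $1$. Let $\Delta_p\subset\CC^n$ be the $n$-simplex on
which they are all real and nonnegative, and let $S_p$ be its inverse image in
$Y$. We have
\begin{equation}\label{eq:tilt}
\Delta_p\subset p+\lambda_p\RR^n .
\end{equation}
For $k\le N$ with $k\notin J_p$, the values of $h_k$ on $\Delta_p$ lie in
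$h_k(p)+\lambda_p\RR$. This line misses $0$, since $h_k(p)$ is real and
nonzero and $\lambda_p$ is not real. So each of these $N-n$ functions has two
continuous square roots on $\Delta_p$. Therefore $S_p$ is a disjoint union of
$r$ copies $s_1,\dots,s_r$ of the standard sphere of the quadric
\eqref{eq:quadric}, the locus where all terms lie in $\lambda_p\RR_{\ge0}$.

The sign changes of $w$ and of the $y_j$, $j\in J_p$, act on each $s_i$ as
reflections. Those of the remaining $y_k$, $k\le N$, permute the $s_i$ simply
transitively. Hence we can orient $S_p$, uniquely up to a global sign, so that
each $\gamma\in\Sigma$ multiplies the orientation by $\chi(\gamma)$. Put
\[
\delta_p=[S_p]=s_1+\dots+s_r\in V.
\]

\begin{proposition}\label{prop:PL}
The monodromy group of the pencil is topologically generated by the maps
$T_{\delta_p}(z)=z-2(z,\delta_p)\delta_p$. For even $n$, one has
$(\delta_p,\delta_p)=1$.
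\end{proposition}

\begin{proof}
Apply (L2) to the function $t$ on the total space of the Kummer covers over
$\mathbb A^1$. Its critical points lie above the vertices. Near such a point,
$w$ and the $y_j$, $j\in J_p$, are coordinates on the total space, and
$t=\varphi(p)+w^2+\sum c_{pj}y_j^2$. As $t$ moves straight to $\varphi(p)$,
the spheres $s_i$ constructed above shrink to these critical points, so they
are the vanishing spheres. For $z\in V$, the number $Q(z,s_i)$ is independent
of $i$ by $\Sigma$-equivariance. Hence
\[
\sum_iQ(z,s_i)s_i=r^{-1}Q(z,\delta_p)\delta_p .
\]
So the loop around $\varphi(p)$ acts as $T_{\delta_p}$ for even $n$, and as
$T_{\delta_p}^{\pm1}$ for odd $n$. These loops generate the fundamental group
of $U(\CC)$. Finally, $Q(\delta_p,\delta_p)=2r(-1)^{n/2}$ for even $n$, as the
$s_i$ are disjoint.
\end{proof}

\begin{proposition}\label{prop:basis}
The classes $\delta_p$ form a basis of $V$.
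\end{proposition}

\begin{proof}
Let $Z=\{(y,w)\in Y\times\CC\mid y_m=wy_{m-1}\}$. It contains $Y^\circ$ as an
open subset, and $w\colon Z\to\CC$ is proper. The fiber $Z_e=w^{-1}(e)$ is the
Kummer cover, for the forms $h_1,\dots,h_{m-1}$, of the projective hyperplane
$\varphi=(t-e^2)h_{m-1}$. It is smooth except above a vertex lying on that
hyperplane. So $Z$ is a manifold, and the critical points of $w$ are the
points above the vertices $p$, with values $\pm\sqrt{\lambda_p}$. The segments
from $0$ to these values meet only at $0$. By \eqref{eq:quadric}, the critical
points are nondegenerate, and their thimbles are the hemispheres
$\pm w/\sqrt{\lambda_p}\ge0$ of the spheres in $S_p$.

By (L1), these hemispheres form a basis of $H_n(Z,Z_0)$. Orient them as parts
of the $S_p$. Then $\gamma_*[D]=\chi(\gamma)[\gamma D]$ for each hemisphere
$D$, and $\Sigma$ is transitive on the hemispheres of a given $S_p$. So the
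classes $[S_p]$ form a basis of $H_n(Z,Z_0)^\chi$. It remains to see that the
natural maps
\[
H_n(Y)^\chi\longleftarrow H_n(Y^\circ)^\chi\longrightarrow H_n(Z)^\chi
\longrightarrow H_n(Z,Z_0)^\chi
\]
are isomorphisms. A single sign change has $\chi=-1$. That of $y_m$ fixes
$Z_0$ pointwise, so $H_*(Z_0)^\chi=0$; this settles the last map. That of
$y_{m-1}$ fixes $Y\setminus Y^\circ$ pointwise, and acts on
$Z\setminus Y^\circ=\{y_{m-1}=y_m=0\}\times\CC$ by $\mathrm{id}\times(-1)$.
It is therefore trivial on $H_c^*$ of both complements, whose $\chi$-parts
must vanish. The first two maps are then isomorphisms by the exact sequence
for $H^*_c$ and the duality $H_n\simeq H_c^n$.
\end{proof}

In particular, for $\Lambda=\Zl$ the module $V$ is free of rank $\binom Nn$,
its reduction is the corresponding module for $\Fl$, and so $Q$ is perfect. By
Lemma~\ref{lem:kummer}, the same holds at every geometric point of the
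connected scheme $\tM$.

\subsection{Intersection numbers}

\begin{proposition}\label{prop:intersections}
\leavevmode
\begin{enumerate}
\item If $p$ and $q$ are adjacent, then $(\delta_p,\delta_q)=\pm1$.
\item If $n$ is even, the real pencil and the orientations can be chosen so
that three distinct vertices $p_0,p_1,p_2$ satisfy
$(\delta_{p_i},\delta_{p_j})=1$ for all $i,j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:tilt}, a point of $\Delta_p\cap\Delta_q$ has the form
$p+\lambda_p\xi=q+\lambda_q\xi'$ with $\xi,\xi'$ real. Imaginary parts give
$\xi=\xi'$, and then $q-p=(\varphi(q)-\varphi(p))\xi$ determines $\xi$. So
there is at most one such point. Put $K=J_p\cap J_q$. The point $o$ where the
line $\bigcap_{j\in K}H_j$ meets $H_m$ is a corner of both simplices. Hence
$\Delta_p\cap\Delta_q=\{o\}$.

Exactly $n$ hyperplanes pass through $o$, so there are $2^{N+1-n}=2r$ points
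of $Y$ above it. At each of them, $w$ and the $y_j$, $j\in K$, are local
coordinates on $Y$, and $S_p$ is locally the product of real lines
\begin{equation}\label{eq:lines}
\sqrt{\lambda_p}\,\RR\times\prod_{j\in K}\sqrt{\lambda_p/c_{pj}}\;\RR .
\end{equation}
The same holds for $S_q$. The $c_{pj}$ and $c_{qj}$ are real and
$\lambda_p/\lambda_q$ is not, so the intersection is transverse. The group
$\Sigma$ permutes the $2r$ points transitively, preserves the orientation of
$Y$, and multiplies those of $S_p$ and $S_q$ by the same sign. Thus all local
intersection numbers agree, and $Q(\delta_p,\delta_q)=\pm2r$.

(2) Here $N\ge n+2$ by parity. In affine coordinates $x_1,\dots,x_n$, take a
small general real perturbation of
\[
h_j=x_j\ \ (j<n),\qquad h_j=x_n\ \ (n\le j\le N),\qquad
\varphi=x_1+\dots+x_n .
\]
Let $K=\{1,\dots,n-1\}$, and let $p_i$ have index set $K\cup\{n+i\}$. The
coefficients $c_{p_ij}$ are close to $1$, hence positive. The three simplices
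share the point $o$. At a fixed point above $o$, formula \eqref{eq:lines}
shows that $S_{p_i}$ is locally $\sqrt{\lambda_{p_i}}\,\RR^n$, and we give it
the orientation coming from $\RR^n$. The intersection number of
$e^{\sqrt{-1}\alpha}\RR^n$ and $e^{\sqrt{-1}\beta}\RR^n$ in $\CC^n$ is the
sign of $(-1)^{n(n-1)/2}\sin^n(\beta-\alpha)$. As $n$ is even, this gives
$(\delta_{p_i},\delta_{p_j})=1$ for $i\ne j$. The case $i=j$ is in
Proposition~\ref{prop:PL}.
\end{proof}

\section{Groups generated by Picard--Lefschetz transformations}\label{sec:groups}

In this section $V$ is any nonzero free $\Lambda$-module of finite rank with a
perfect pairing $(\ ,\ )$, either alternating or symmetric. A vector is
\emph{primitive} if it is nonzero modulo $\ell$. A \emph{root} is a primitive
vector in the alternating case, and a vector with $(\delta,\delta)=1$ in the
symmetric case. Each root gives an isometry $T_\delta(z)=z-2(z,\delta)\delta$.
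In the symmetric case, let $\sigma\colon\Or(V)\to\{\pm1\}$ be the spinor norm
modulo $\ell$ that sends the reflection in $x$ to the square class of $(x,x)$.

\begin{proposition}\label{prop:group}
Let $\cB$ be a basis of $V$ consisting of roots. Join two of its elements when
their pairing is a unit, and assume that the resulting graph is connected. In
the symmetric case, assume also that three distinct elements
$\delta_0,\delta_1,\delta_2\in\cB$ satisfy $(\delta_i,\delta_j)=1$ for all
$i,j$. Then the closed group $G$ generated by the $T_\delta$, $\delta\in\cB$,
is $\Sp(V)$ in the alternating case and $\ker\sigma$ in the symmetric case.
\end{proposition}

We use two standard facts, valid over both $\Fl$ and $\Zl$ \cite{McDonald}:
$\Sp(V)$ is generated by the transvections $z\mapsto z+s(z,x)x$ with $x$
primitive and $s\in\Lambda$, and $\Or(V)$ is generated by the reflections in
vectors $x$ with $(x,x)$ a unit. Note also that a closed additive subgroup of
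$V$ is a submodule.

Let $P$ be the set of all roots $z$ with $T_z\in G$. It contains $\cB$ and is
stable under $G$. For a submodule $M$, we write $(z,M)=\Lambda$ when $(z,x)$
is a unit for some $x\in M$.

\begin{lemma}\label{lem:absorb}
Let $M$ be a submodule containing a primitive vector. If $M$ contains every
$z\in P$ with $(z,M)=\Lambda$, then $M=V$.
\end{lemma}

\begin{proof}
By perfectness, some $\delta\in\cB$ has $(\delta,M)=\Lambda$, and so lies in
$M$. If an element of $\cB$ lies in $M$, so do its neighbors. Hence
$\cB\subset M$.
\end{proof}

\subsection{The symplectic case}
Choose $v,\eta\in\cB$ with $(\eta,v)$ a unit. Put $H=\Lambda v+\Lambda\eta$,
so that $V=H\oplus H^\perp$. The elements $T_v^s,T_\eta^s\in G$, for
$s\in\Lambda$, are the elementary matrices of $\SL(H)$. So $G$ contains
$\SL(H)$, which is transitive on the primitive vectors of $H$. For
$x\in H^\perp$, define an isometry
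\[
E_x(z)=z+(z,v)x+(z,x)v .
\]
Direct calculation gives, for $x,y\in H^\perp$,
\begin{equation}\label{eq:symplectic}
E_xE_y=E_{x+y}T_v^{(x,y)/2},\qquad T_{y+v}^{-1}T_{y-v}=E_{4y}.
\end{equation}
By the first identity, $A=\{x\in H^\perp\mid E_x\in G\}$ is a submodule. Put
$M=H\oplus A$, and let $G_0\subset G$ be generated by $\SL(H)$ and the $E_x$
with $x\in A$. Then $gz-z\in M$ for all $g\in G_0$ and $z\in V$.

Suppose that $(z,M)=\Lambda$. If the $H$-component of $z$ is not primitive,
then $(z,x)$ is a unit for some $x\in A$, and the $H$-component of $E_xz$ is
primitive. Using $\SL(H)$, we conclude that there is $y\in H^\perp$ such that
\begin{equation}\label{eq:orbit}
y+v,\quad y-v,\quad y+\eta\ \in\ G_0z .
\end{equation}
If moreover $z\in P$, then $y\pm v\in P$. So $y\in A$ by
\eqref{eq:symplectic}, and hence $z\in M$. Lemma~\ref{lem:absorb} gives $M=V$,
that is, $A=H^\perp$.

Now \eqref{eq:orbit} applies to every primitive $z$, and $y+\eta=E_x\eta$ for
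$x=y/(\eta,v)$. So every primitive vector lies in $G\eta\subset P$. Thus $G$
contains all transvections, and $G=\Sp(V)$.\qed

\subsection{The orthogonal case}
For an isotropic vector $v$ and $x\in v^\perp$, the Eichler transformation is
the isometry
\[
E_{v,x}(z)=z+(z,v)x-(z,x)v-\tfrac12(x,x)(z,v)v .
\]
One has $E_{v,x}E_{v,y}=E_{v,x+y}$, so
$A_v=\{x\in v^\perp\mid E_{v,x}\in G\}$ is a submodule. For a root
$z\in v^\perp$ one has $T_zT_{z+sv}=E_{v,2sz}$ and $E_{v,x}z=z-(z,x)v$. Hence,
for $z\in P\cap v^\perp$,
\begin{equation}\label{eq:chain}
(z,A_v)=\Lambda\ \Longrightarrow\ z+v\in P\ \Longrightarrow\ z\in A_v
\ \Longrightarrow\ z+\Lambda v\subset P .
\end{equation}

\smallskip
\noindent\emph{Step 1: choice of vectors.}
The span $W$ of $\delta_1-\delta_0$ and $\delta_2-\delta_0$ is a totally
isotropic direct summand of rank two, orthogonal to $\delta_0$. By
\eqref{eq:chain}, whenever $P$ contains two points $z,z'$ of $\delta_0+W$, it
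contains $z+\Lambda(z'-z)$. So it contains the two axes
$\delta_0+\Lambda(\delta_i-\delta_0)$ and, by taking midpoints, all of
$\delta_0+W$. For every $v\in W$, it follows from \eqref{eq:chain} that
$\delta_0+W\subset A_v$, and so $W\subset A_v$.

Choose $\alpha\in\cB$ with $(\alpha,W)=\Lambda$, and a basis $u,v$ of $W$ with
$(\alpha,u)=1$ and $(\alpha,v)=0$. Write $A=A_v$ and $E_x=E_{v,x}$. Then
$u,v\in A$, and $\alpha\in A$ by \eqref{eq:chain}. Every $E_x$ preserves the
function $z\mapsto(z,v)$, and
\begin{equation}\label{eq:shift}
(E_{s\alpha}z,u)=(z,u)+s(z,v).
\end{equation}
Choose $\eta\in\cB$ with $(\eta,v)$ a unit, and rescale $v$ so that
$(\eta,v)=1$; this does not change $A$. Replacing $\eta$ by a suitable
$E_{s\alpha}\eta\in P$, we may assume that $(\eta,u)=0$.

Put $M=A\oplus\Lambda\eta$, and let $G_0\subset G$ be generated by $T_\eta$
and the $E_x$ with $x\in A$. Again $gz-z\in M$ for all $g\in G_0$ and
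$z\in V$.

\smallskip
\noindent\emph{Step 2: if $(z,M)=\Lambda$ and $c\in\Lambda$, then some
$z'\in G_0z$ has $(z',u)=1$ and $(z',v)=c$.}
If neither $(z,v)$ nor $(z,\eta)$ is a unit, choose $x\in A$ with $(z,x)$ a
unit; then $(E_xz,\eta)$ is a unit. If $(z,\eta)$ is a unit and $(z,v)$ is
not, then $(T_\eta z,v)$ is a unit. So we may assume that $(z,v)$ is a unit,
and then, by \eqref{eq:shift}, that $(z,u)=1$. Now $z'=T_\eta E_{su}z$
satisfies
\[
(z',u)=1,\qquad (z',v)=(z,v)-2(z,\eta)+2s,
\]
and we solve for $s$.

\smallskip
\noindent\emph{Step 3: conclusion.}
Let $z\in P$ with $(z,M)=\Lambda$, and apply Step~2 with $c=0$. Then
$z'\in P\cap v^\perp$ and $(z',u)=1$, so $z'\in A$ by \eqref{eq:chain}. Hence
$z\in M$. Lemma~\ref{lem:absorb} gives $M=V$, that is, $A=v^\perp$.

Now let $z$ be any primitive vector, and apply Step~2 with $c=1$. Then
$\eta-z'\in A$ and $E_{\eta-z'}z'=\eta+sv$ for some $s$, which is determined
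by $(z,z)=1+2s$. So $G$ is transitive on the primitive vectors of each norm.
In particular, it contains $T_z$ for every root $z$, and is therefore normal
in $\Or(V)$. Since $\Lambda^\times$ has two square classes, all remaining
reflections are conjugate under $G$. Thus $[\Or(V):G]\le2$. Finally,
$G\subset\ker\sigma$, and $\sigma$ is nontrivial because a nondegenerate form
of rank at least two over $\Fl$ represents a nonsquare. So
$G=\ker\sigma$.\qed

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:both}
For every pencil $U\subset\tM_\KK$, one has $\Mon(U)=\Mon(\tM_\KK)=\cG(V)$.
\end{theorem}

This contains Theorem~\ref{thm:pencil}. It also implies
Theorem~\ref{thm:main}, since Lemma~\ref{lem:pencil-in-M} provides a pencil
with $U\subset\MM_\KK\subset\tM_\KK$. Base points play no role in the proof,
because any isometry $V\to V'$ carries $\cG(V)$ to $\cG(V')$.

\subsection{The complex case}
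Over $\CC$, the group $\Mon$ is the closure of the topological monodromy
group. Take first a real pencil, chosen as in
Proposition~\ref{prop:intersections}(2) if $n$ is even. By
Propositions~\ref{prop:PL}, \ref{prop:basis} and~\ref{prop:intersections}, the
basis $\{\delta_p\}$ satisfies the hypotheses of Proposition~\ref{prop:group}.
So $\Mon(U)$ is $\Sp(V)$ for odd $n$ and $\ker\sigma$ for even $n$. In the
latter case
\[
Q(x,x)/2=(-1)^{n/2}\,r\,(x,x),
\]
and $r=2^{m-n-2}$ is a square. Comparing values on reflections, we find that
$\sigma=\theta$ if $(-1)^{n/2}$ is a square modulo $\ell$, and
$\sigma=\theta\cdot\det$ otherwise. Hence $\Mon(U)=\cG(V)$.

The tuples $(h_1,\dots,h_{m-1},\varphi)$ defining complex pencils form a
Zariski-open, hence connected, subset of an affine space. The curves $U(\CC)$
form a fiber bundle over it, since their punctures stay distinct, and $V$ is a
local system on the total space. So $\Mon(U)=\cG(V)$ for every complex pencil.

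The complement of $\tM_\CC$ in $\CC^{(n+1)m}$ is the union of the irreducible
hypersurfaces $\det(h_j)_{j\in I}=0$, for $|I|=n+1$. The fundamental group of
$\tM(\CC)$ is normally generated by one small loop around each. By
Section~\ref{subsec:pencils}, after renumbering the forms, such a loop can be
taken inside a pencil. It therefore acts by an element of $\cG(V)$, which is
closed and normal in $\operatorname{Aut}(V,Q)$. Hence $\Mon(\tM_\CC)=\cG(V)$.

\subsection{The general case}
Geometric monodromy groups are unchanged by extension of an algebraically
closed base field. In characteristic zero, a pencil is defined over the
algebraic closure of a finitely generated field, which embeds in $\CC$. This
proves Theorem~\ref{thm:both} in characteristic zero.

In positive characteristic, let $\cO$ be the ring of Witt vectors of $\KK$,
and let $\Omega$ be an algebraic closure of its fraction field. The sheaf
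$\Lambda(1)$ is constant over $\cO$. Lift the coefficients of
$h_1,\dots,h_{m-1},\varphi$ to $\cO$. Nonzero elements lift to units, so we
obtain a pencil $U_\cO\subset\tM_\cO$ which is the complement of disjoint
sections in $\PP^1_\cO$. We use two standard facts on specialization.

\smallskip
\noindent(a) \emph{For $S=U_\cO$ or $S=\tM_\cO$, the map
$\pi_1(S_\Omega)\to\pi_1(S)$ is surjective.}
A connected finite \'etale cover of $S$ is regular, so its generic fiber is
connected. The cover has an $\cO$-point by Hensel's lemma, so that fiber is
geometrically connected.

\smallskip
\noindent(b) \emph{The map $\pi_1(U)\to\pi_1(U_\cO)$ is surjective.}
A connected finite \'etale cover of $U_\cO$ is tamely ramified along the
removed sections, whose generic points have characteristic zero. By
Abhyankar's lemma \cite[Exp.~XIII, App.~I]{SGA1}, the normalization of
$\PP^1_\cO$ in this cover is smooth over $\cO$. It is also proper and
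connected, so its special fiber is connected, hence irreducible. The cover
therefore remains connected over $U$.

\smallskip
Together with the case of characteristic zero, these give
\[
\cG(V)=\Mon(U_\Omega)=\Mon(U_\cO)=\Mon(U)
\]
and
\[
\Mon(U)\subset\Mon(\tM_\KK)\subset\Mon(\tM_\cO)=\Mon(\tM_\Omega)=\cG(V).
\]
This completes the proof of Theorem~\ref{thm:both}.\qed

\end{document}
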